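\documentclass[letterpaper]{scrartcl}
\usepackage[total={16.2cm, 23.5cm}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Ls}{\mathrm{L}}
\newcommand{\Rs}{\mathrm{R}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{observation}{Observation}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}

\begin{document}
\title{Strategyproof Location of Many Facilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of placing $k$ facilities so as to minimize the total distance from $n$ strategic agents to their nearest facilities. We focus on randomized strategyproof mechanisms for large $k$. For the line we give a mechanism with approximation ratio $n-k+1$, for every $k \geq 2$. Thus the ratio is constant whenever the number of agents exceeds the number of facilities by a constant, which was previously known only for $n=k+1$. For $n=k+1$ we show that the ratio $1.42$ can be achieved in every metric space, where the best known bound was $n/2$. On the line we improve the ratio for this case from $2$ to $4-2\sqrt2 \approx 1.172$. As $n$ grows, this value is optimal among the mechanisms that serve all agents but one at their own locations, and no strategyproof mechanism has a ratio below $1.16$.
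\end{abstract}

\section{Introduction}

We consider a model of facility location in which a planner asks $n$ agents where they are, and then opens $k$ identical facilities. Each agent uses the facility closest to her, and the planner wants the sum of the distances to be small. The locations can be geographic, but they can also be preferred dates of an event or positions on a political axis. The agents may lie, and the planner cannot use payments. Following \citet{PT13}, we ask how well the optimum can be approximated by a mechanism under which lying never pays off. We refer to \citet{CFLLW21} for a survey.

The answer depends strongly on $k$. For one facility on the line, the median is both truthful and optimal. For two facilities, deterministic mechanisms lose a factor linear in $n$, while a randomized one achieves the ratio $4$ in every metric space~\citep{LSWZ10}; this constant has recently been improved~\citep{MP26}. For $k\geq 3$ no deterministic anonymous mechanism has a bounded ratio, even with $k+1$ agents on the line~\citep{FT14}. Randomized mechanisms with constant ratios for three facilities on the line have been found recently~\citep{AMS26,Jia26}. For four or more facilities, the best published guarantee that we know is the ratio $n$ of the Equal Cost mechanism of \citet{FT16}.

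Better bounds for large $k$ are known in one case, $n=k+1$. Here the optimization problem is trivial, as it suffices to let the two closest agents share a facility. The whole difficulty comes from incentives: each of these two agents would prefer some other pair to be the closest one. \citet{EGTPS11}, who introduced this case, gave a mechanism with ratio $n/2$ for general metric spaces, and a lower bound of about $1.055$. \citet{FT16} obtained the ratio $2$ on the line. Two questions remained open. Is a constant ratio possible for $n=k+1$ in general metric spaces? And is a constant ratio, independent of $k$, possible on the line for $n=k+2$, or for any other fixed excess of agents? We answer both in the affirmative.

\subsection*{Our Contribution}

First, we give a strategyproof mechanism for the line whose ratio is $n-k+1$ (Theorems~\ref{thm:sp} and~\ref{thm:ratio}). It improves on the guarantee of Equal Cost for every $k\geq 2$, and its ratio depends only on the excess $n-k$.

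Second, we nearly determine the best ratio for $n=k+1$. We achieve $1.42$ in every metric space (Theorem~\ref{thm:metric}) and $4-2\sqrt2$ on the line (Theorem~\ref{thm:line}). For large $n$ the latter value is optimal among the mechanisms that leave out one agent and open facilities at all the other reports. For arbitrary mechanisms we prove a lower bound of $1.16$ (Theorem~\ref{thm:lower}). We do not obtain a constant ratio for unrestricted $n$ and $k$.

The idea of our first mechanism is the following. Every gap between consecutive reports receives a fraction of a facility, proportional to its length and capped at one. A single coin decides whether all the gaps hand their fractions to their left endpoints or to their right endpoints. The resulting fractional placement is rounded by systematic sampling~\citep{Mad49}, which on the line loses nothing. Each side of the coin is manipulable on its own, but whatever an agent gains on one side she loses on the other. A coin that chooses between the endpoints of intervals also appears in Equal Cost~\citep{FT16}, where it serves to equalize the agents' costs.

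\section{Preliminaries}

For a real number $t$ we write $t^+=\max(t,0)$.

\subsection{Profiles, Costs, and Mechanisms}

There are $n$ \emph{agents} in a metric space with distance $d$, and $k<n$ \emph{facilities}. A \emph{profile} $(x_1,\ldots,x_n)$ lists the locations of the agents. A \emph{mechanism} maps each profile of reports to a random nonempty set $F$ of at most $k$ points of the space. The \emph{cost} of an agent located at $x$ is the expected value of $d(x,F)=\min_{z\in F}d(x,z)$. The \emph{social cost} is the sum of the agents' costs, and $\OPT$ is the smallest social cost of a set of $k$ points.

\begin{definition}[Strategyproofness and ratio]
A mechanism is \emph{strategyproof} if no agent can decrease her cost by misreporting her location, whatever the reports of the others are. It has \emph{ratio} $\rho$ if for each profile its social cost is at most $\rho\cdot\OPT$.
\end{definition}

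If the reports take at most $k$ distinct values, all our mechanisms open a facility at each of them. In such a profile every agent has cost zero, so she has no reason to lie. Hereinafter we assume that the true profile has more than $k$ distinct locations.

\subsection{Fractional Placements on the Line}

A \emph{fractional placement} $\mu$ assigns masses from $[0,1]$, summing up to $k$, to finitely many points of $\reals$. We write $\mu(I)$ for the total mass of a set $I$. The \emph{deficiency} of $I$ is $(1-\mu(I))^+$.

\emph{Systematic sampling}~\citep{Mad49} turns $\mu$ into a set of facilities. We go through the points from left to right, and give them consecutive subintervals of $[0,k)$ whose lengths are their masses. We draw $U$ uniformly from $[0,1)$, and open a facility at each point whose subinterval contains one of $U,U+1,\ldots,U+k-1$. Let $B(x,s)=[x-s,x+s]$.

\begin{observation}\label{obs:rounding}
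Under systematic sampling, the cost of an agent located at $x$ equals
\[
\cost(x,\mu)=\int_0^\infty \bigl(1-\mu(B(x,s))\bigr)^+\,ds .
\]
\end{observation}
\begin{proof}
The subintervals of the points in $B(x,s)$ form a single interval of length $\mu(B(x,s))$. The probability that it contains no element of $U+\mathbb Z$ is the deficiency of $B(x,s)$. This is the probability that $d(x,F)>s$.
\end{proof}

\section{A Mechanism for Any Number of Facilities}

In this section the agents are located on the line, and $k\geq 2$.

Let $X$ be the set of distinct reports, with $|X|\geq k$. The \emph{left gap} of $z\in X$ is its distance to the previous point of $X$, or $\infty$ if there is none. The \emph{right gap} is defined symmetrically. For a scale $\lambda>0$ we set
\[
c_\lambda(g)=\min(1,g/\lambda),\qquad c_\lambda(\infty)=1 .
\]
Let $\mu^{\Ls}_{X,\lambda}$ give each point of $X$ the value of $c_\lambda$ at its left gap, and let $\mu^{\Rs}_{X,\lambda}$ give it the value at its right gap. Both have the same total mass
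\[
K_X(\lambda)=1+\sum_g c_\lambda(g),
\]
where the sum is over the gaps between consecutive points of $X$. The function $K_X$ is continuous and nonincreasing. It equals $|X|$ for small $\lambda$, and tends to $1$ as $\lambda$ grows. Hence there is a largest solution of $K_X(\lambda)=k$, which we denote by $\lambda(X)$.

\begin{definition}[\textsc{TwoSided}]
Choose $o\in\{\Ls,\Rs\}$ by a fair coin, and apply systematic sampling to $\mu^{o}_{X,\lambda(X)}$.
\end{definition}

For $|X|=k$ all the masses equal one, which agrees with our convention. The next example shows that the coin is needed.

\begin{example}
Let $k=3$, and let the agents be located at $0,1,1,100,101$. Then $\lambda(X)=2$. Under $\Ls$ the point $1$ has mass $1/2$, and an agent located there has cost $1/2$. If she reports $6/5$, the scale becomes $11/5$, and the points $1$ and $6/5$ get the masses $5/11$ and $1/11$. Her cost drops to $26/55$. Under $\Rs$, however, the same lie raises her cost from $0$ to $2/11$.
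\end{example}

\subsection{Strategyproofness}

We fix an agent with true location $x$. By $O$ we denote the set of distinct reports of the others, so $|O|\geq k$. We write $O+y$ for $O\cup\{y\}$, and we set
\[
C(X,\lambda)=\cost(x,\mu^{\Ls}_{X,\lambda})+\cost(x,\mu^{\Rs}_{X,\lambda}),\qquad C(X)=C(X,\lambda(X)),
\]
where $\cost$ is the integral from Observation~\ref{obs:rounding}. Our goal is to show that $C(O+y)\geq C(O+x)$ for each $y$. Reflecting the line swaps $\Ls$ and $\Rs$, so we may assume that $y>x$.

Let us start with a few simple facts.

\begin{observation}\label{obs:facts}
The following statements hold.
\begin{enumerate}
\item[(a)] All the masses are nonincreasing in $\lambda$. Hence $C(X,\lambda)$ is nondecreasing in $\lambda$.
\item[(b)] For each $y$ we have $\lambda(O+y)\geq\lambda(O)$.
\item[(c)] For $z\in X$ and $s\geq0$ we have $\mu^{\Ls}_{X,1}([z-s,z])\geq\min(1,s)$ and $\mu^{\Rs}_{X,1}([z-s,z))\leq s$.
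\end{enumerate}
\end{observation}
\begin{proof}
Part (a) is immediate. The function $c_\lambda$ is subadditive, so $K_{O+y}\geq K_O$, which gives (b). For (c), the left gaps of the points in $[z-s,z]$ cover this interval, and we use subadditivity again. The right gaps of the points in $[z-s,z)$ are disjoint and contained in $[z-s,z]$.
\end{proof}

The gains and the losses of a lying agent will be compared through the identity
\begin{equation}\label{eq:area}
\int_0^p\min\bigl(q,(w-t)^+\bigr)\,dt=\int_0^q\min\bigl(p,(w-t)^+\bigr)\,dt .
\end{equation}
Both sides equal the area of the set of points $(t,t')\in[0,p]\times[0,q]$ with $t+t'\leq w$. We will also use the following remark. If the mass of a set drops by at least $D\geq0$, to a value at most $M$, then its deficiency grows by at least $\min(D,(1-M)^+)$.

We first show that a truthful report is no worse than being absent.

\begin{lemma}\label{lem:participation}
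$C(O+x)\leq C(O)$.
\end{lemma}
\begin{proof}
When we add $x$, the gaps of the other points do not grow, and by Observation~\ref{obs:facts}(b) the scale does not shrink. Hence, for both sides of the coin, no point other than $x$ gains mass. The total mass is $k$ before and after, so no set containing $x$ loses mass.
\end{proof}

Next, we show that a lie which passes another report is no better than being absent.

\begin{lemma}\label{lem:far}
If $O\cap[x,y]\neq\emptyset$, then $C(O+y,\lambda)\geq C(O,\lambda)$ for each $\lambda>0$.
\end{lemma}
\begin{proof}
We may assume that $y\notin O$. By rescaling we may also assume that $\lambda=1$, and we write $c=c_1$. Let $a$ and $b$ be the neighbors of $y$ in $O$, so that $x\leq a<y<b\leq\infty$. We set
\[
h=a-x,\qquad u=y-a,\qquad v=b-y,\qquad w=1-2h-u .
\]
The number $\nu=c(u)+c(v)-c(u+v)$ is nonnegative, and it is positive only if $u+v>1$. We examine how the mass of $B(x,s)$ changes when $y$ is added.

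Under $\Ls$, the point $y$ gets $c(u)$, and $b$ loses $c(u+v)-c(v)$. For $s<h+u$ nothing changes. For $s\geq h+u+v$ the ball gains $\nu$. If $\nu>0$, then $b$ had mass one, so this ball had no deficiency. For the remaining radii the ball gains at most $u$. By Observation~\ref{obs:facts}(c) applied to $a$, its deficiency was at most $(1-s-h)^+$. Substituting $t=s-h-u$, we see that the agent's cost decreases by at most
\[
G=\int_0^v\min\bigl(u,(w-t)^+\bigr)\,dt .
\]

Under $\Rs$, the point $y$ gets $c(v)$, and $a$ loses $D=c(u+v)-c(u)$. For $s<h$ nothing changes. For $s\geq h+u$ the ball gains $\nu$. If $\nu>0$, then $a$ had mass one, so again there was no deficiency. For $h\leq s<h+u$ the ball loses $D$. In particular, the cost does not decrease, and we are done if $w\leq0$.

Assume that $w>0$, so that $u<1$ and $D=\min(v,1-u)$. For $h\leq s<h+u$, Observation~\ref{obs:facts}(c) shows that the new mass of the ball is at most $s+h+u$. Substituting $t=s-h$, and using $w\leq 1-u$, we see that the cost grows by at least
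\[
\int_0^u\min\bigl(D,(w-t)^+\bigr)\,dt=\int_0^u\min\bigl(v,(w-t)^+\bigr)\,dt .
\]
By~\eqref{eq:area} this equals $G$.
\end{proof}

It remains to consider the lies that stay in the agent's own gap. Such a lie can decrease the scale, and so it can increase the masses of points near $x$.

\begin{lemma}\label{lem:near}
If $O\cap[x,y]=\emptyset$, then $C(O+y)\geq C(O+x)$.
\end{lemma}
\begin{proof}
We rescale so that $\lambda(O+x)=1$, and we write $c=c_1$. Let $a<x$ and $b>y$ be the neighboring points of $O$, possibly infinite. We set $u=x-a$, $v=b-x$, $\delta=y-x$, and
\[
\alpha=c(u+\delta)-c(u),\qquad \beta=c(v)-c(v-\delta),\qquad \Delta=(\beta-\alpha)^+ .
\]
Both $\alpha$ and $\beta$ lie between $0$ and $\min(1,\delta)$. Hence the same holds for $\gamma=\alpha+\Delta=\max(\alpha,\beta)$. If $v\leq1$, then $\beta=\delta$. Thus $\alpha>\beta$ implies $v>1$.

We have $K_{O+y}(1)=k+\alpha-\beta$. When we move from the scale $1$ to the scale $\lambda(O+y)$, either no mass grows, or no mass shrinks and the total grows by $\beta-\alpha$. In both cases no set gains more than $\Delta$. It is therefore enough to prove the lemma with the mass of each ball after the lie replaced by
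\[
M^o(s)=\mu^o_{O+y,1}(B(x,s))+\Delta .
\]
Let $E^o(s)$ be $M^o(s)$ minus the mass of $B(x,s)$ under the truthful report.

First, consider $\Ls$. There are three ranges of radii.
\begin{itemize}
\item For $s<\delta$ we have $E^{\Ls}(s)=\Delta-c(u)$, which is not positive. Indeed, if $\Delta>0$, then $\alpha<\delta$, so $\alpha=1-c(u)$ and $\Delta-c(u)=\beta-1$.
\item For $\delta\leq s<v$ we have $E^{\Ls}(s)=\gamma\leq\delta$.
\item For $s\geq v$ we have $E^{\Ls}(s)=(\alpha-\beta)^+$, which is positive only if $v>1$.
\end{itemize}
By Observation~\ref{obs:facts}(c), the truthful deficiency of $B(x,s)$ is at most $(1-s)^+$. Hence, if $\delta\geq1$, the agent gains nothing. If $\delta<1$, she gains at most
\[
G=\int_0^{c(v)-\delta}\min\bigl(\delta,(1-\delta-t)^+\bigr)\,dt .
\]

Second, consider $\Rs$. The lie raises the mass of $a$ by $\alpha$, and replaces the mass $c(v)$ at $x$ with the mass $c(v)-\beta$ at $y$. For $s\geq\delta$ we get $E^{\Rs}(s)\leq(\alpha-\beta)^+$. If this bound is positive, then $v>1$, so $x$ has mass one under the truthful report, and there is no deficiency. For $s<\delta$ we get $E^{\Rs}(s)\leq\gamma-c(v)\leq0$. Thus the agent does not gain under $\Rs$, and we are done if $\delta\geq1$.

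Assume that $\delta<1$, and let $s<\delta$. The mass of $B(x,s)$ drops by at least $c(v)-\delta$. By Observation~\ref{obs:facts}(c), we have $M^{\Rs}(s)\leq s+\gamma\leq s+\delta$. Hence the agent loses at least
\[
\int_0^{\delta}\min\bigl(c(v)-\delta,(1-\delta-s)^+\bigr)\,ds ,
\]
which equals $G$ by~\eqref{eq:area}.
\end{proof}

\begin{theorem}\label{thm:sp}
\textsc{TwoSided} is strategyproof.
\end{theorem}
\begin{proof}
If $O\cap[x,y]=\emptyset$, we apply Lemma~\ref{lem:near}. Otherwise, Lemma~\ref{lem:far}, Observation~\ref{obs:facts}(a,b), and Lemma~\ref{lem:participation} give
\[
C(O+y)\geq C(O,\lambda(O+y))\geq C(O)\geq C(O+x).\qedhere
\]
\end{proof}

\subsection{The Approximation Ratio}

\begin{theorem}\label{thm:ratio}
\textsc{TwoSided} has ratio $n-k+1$.
\end{theorem}
\begin{proof}
Let $r=n-k$. We sort the agents so that $x_1\leq\ldots\leq x_n$, and for $1\leq e<n$ we set $g_e=x_{e+1}-x_e$. Some of these gaps can be zero. Let $\lambda$ be the scale chosen by the mechanism, let $c_e=c_\lambda(g_e)$, and let $b_e=1-c_e$. Since the numbers $c_e$ sum up to $k-1$, we have
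\begin{equation}\label{eq:sum}
\sum_e b_e=r .
\end{equation}

Let $S$ be the set of indices of the $r$ smallest gaps, and let $\Gamma=\sum_{e\in S}g_e$. Any $k$ facilities split the agents into at most $k$ consecutive groups, and each group pays at least the distance between its extreme members. At least $r$ gaps lie inside the groups, so $\OPT\geq\Gamma$.

If $b_e>0$, then $g_e<\lambda$. Moreover, \eqref{eq:sum} gives $\sum_{e\notin S}b_e=\sum_{e\in S}c_e\leq\Gamma/\lambda$. Hence
\begin{equation}\label{eq:gaps}
\sum_e g_eb_e\leq\Gamma+\lambda\sum_{e\notin S}b_e\leq2\Gamma .
\end{equation}

We now bound the cost of agent $i$ by Observation~\ref{obs:rounding}. Under $\Ls$ we count only the mass of $[x_i-s,x_i]$, and under $\Rs$ only the mass of $[x_i,x_i+s]$. This yields, respectively, the bounds
\[
\sum_{e<i}g_e\,(1-c_e-\ldots-c_{i-1})^+\qquad\text{and}\qquad\sum_{e\geq i}g_e\,(1-c_i-\ldots-c_e)^+ .
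\]
We add them up over all the agents, and we denote the total coefficient of $g_e$ by $W_e$. The social cost is at most $\frac12\sum_e g_eW_e$. By~\eqref{eq:gaps} it suffices to show that $W_e\leq(r+1)b_e$.

This is clear if $b_e=0$, so assume that $b_e>0$. The coefficient $W_e$ is the sum of the positive terms of two nonincreasing sequences. Their $j$-th terms are
\[
b_e+\ldots+b_{e+j-1}-(j-1)\qquad\text{and}\qquad b_e+\ldots+b_{e-j+1}-(j-1).
\]
Each term is at most $b_e$. Let $p$ and $q$ be the numbers of positive terms in the two sequences. If $p+q\leq r+1$, we are done. Otherwise, consider the last positive term of each sequence. These two terms share only the index $e$, so by~\eqref{eq:sum} their sum is at most $r+b_e-(p+q-2)$. This sum is positive, which forces $p+q=r+2$, and then the sum is at most $b_e$. The other $r$ terms contribute at most $rb_e$.
\end{proof}

\begin{corollary}
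For each $r\geq1$ there is a strategyproof mechanism on the line that has ratio $r+1$ for $k+r$ agents, for every $k\geq2$.
\end{corollary}

\section{One Agent More Than Facilities}

In this section we assume that $n=k+1$. By our convention, the true locations are distinct. Let $d_i$ be the distance from agent $i$ to the nearest other agent, and let $g=\min_i d_i$. Some two agents must share a facility, so $\OPT=g$.

\begin{definition}[Drop-one mechanisms]
A mechanism is \emph{drop-one} if, whenever the reports are distinct, it selects one agent at random and opens facilities at the reports of all the others.
\end{definition}

By $p_i$ we denote the probability that agent $i$ is dropped, and we set $q_i=1-p_i$. The social cost is $\sum_ip_id_i$. For such mechanisms strategyproofness follows from a simple inequality.

\begin{lemma}\label{lem:drop}
Consider a drop-one mechanism. Suppose that whenever an agent $i$ moves her report by a distance $\delta<d_i$, the new value $q_i'$ of $q_i$ satisfies
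\begin{equation}\label{eq:drop}
q_i'\,(d_i-\delta)\leq q_i\,d_i .
\end{equation}
Then the mechanism is strategyproof.
\end{lemma}
\begin{proof}
The truthful cost of agent $i$ is $d_i-q_id_i$. If she moves her report by $\delta\geq d_i$, then every facility is at distance at least $d_i$ from her. If $\delta<d_i$, the reports remain distinct, and her cost is $d_i-q_i'(d_i-\delta)$.
\end{proof}

\subsection{General Metric Spaces}

\begin{definition}[\textsc{RootLottery}]
Let $\lambda$ be the unique solution of $\sum_i\bigl(1-\sqrt{d_i/\lambda}\bigr)^+=1$. Drop agent $i$ with probability $p_i=\bigl(1-\sqrt{d_i/\lambda}\bigr)^+$.
\end{definition}

The mechanism of \citet{EGTPS11} drops each agent with a probability inversely proportional to $d_i$. Every agent then contributes the same amount to the social cost, which leads to a linear ratio. In \textsc{RootLottery} an agent with $d_i\geq\lambda$ is never dropped. The square root is needed because an agent can increase her own distance and, at the same time, decrease the distances of many others.

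\begin{theorem}\label{thm:metric}
In every metric space, \textsc{RootLottery} is strategyproof and has ratio $1.42$.
\end{theorem}
\begin{proof}
Suppose that agent $i$ moves her report by $\delta=\tau d_i$, where $\tau<1$. Her distance to each other agent is at least $d_i$, so it is multiplied by a factor between $1-\tau$ and $1+\tau$. Hence the new distances satisfy $d_j'\geq(1-\tau)d_j$ for all $j$, and $d_i'\leq(1+\tau)d_i$. The former inequalities imply that $\lambda'\geq(1-\tau)\lambda$. Since $q_i=\min(1,\sqrt{d_i/\lambda})$, we get
\[
q_i'\leq q_i\sqrt{\frac{1+\tau}{1-\tau}}\leq\frac{q_i}{1-\tau},
\]
which is~\eqref{eq:drop}.

For the ratio, let $u=\sqrt{g/\lambda}<1$. Two agents have $d_i=g$, and each of them is dropped with probability $1-u$. Any other dropped agent pays less than $\lambda=g/u^2$. With $z=1/u-1>0$, the ratio is at most
\[
2(1-u)+\frac{2u-1}{u^2}=1+\frac{2z}{1+z}-z^2 .
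\]
The concave function $2z/(1+z)$ lies below its tangent at $z=7/15$, which is $(49+225z)/242$. Hence the ratio is at most $1+49/242+(225/484)^2<1.42$.
\end{proof}

Only the dropped agent has a positive cost, and the optimal maximum cost is at least $g/2$. We obtain the following bound for the egalitarian objective.

\begin{corollary}
In every metric space, the expected maximum distance under \textsc{RootLottery} is at most $2.84$ times the optimum.
\end{corollary}

\subsection{The Line}

On the line we can avoid the square root by drawing a gap instead of an agent. Let $g_1,\ldots,g_{n-1}$ be the gaps between consecutive reports.

\begin{definition}[\textsc{GapLottery}]
Let $\lambda$ be the unique solution of $\sum_e(1-g_e/\lambda)^+=1/2$. Draw the gap $e$ with probability $2(1-g_e/\lambda)^+$, and drop one of its two endpoints by a fair coin.
\end{definition}

\begin{theorem}\label{thm:line}
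\textsc{GapLottery} is strategyproof and has ratio $4-2\sqrt2$.
\end{theorem}
\begin{proof}
Consider an agent $i$ located at $x$, with neighbors $a<x<b$, possibly infinite. For $y\in(a,b)$ let
\[
P(y,\lambda)=\Bigl(1-\frac{y-a}{\lambda}\Bigr)^++\Bigl(1-\frac{b-y}{\lambda}\Bigr)^+ .
\]
Suppose that she reports $y$ with $\delta=|y-x|<d_i$, and let $\lambda'$ be the new scale. We have $p_i=P(x,\lambda)$ and $p_i'=P(y,\lambda')$. We may assume that $p_i>0$, as otherwise \eqref{eq:drop} is trivial.

If $\lambda'\leq\lambda$, then the terms of the other gaps in the definition of the scale do not grow. Hence $p_i'\geq p_i$, and \eqref{eq:drop} holds. If $\lambda'>\lambda$, then $p_i'\geq P(y,\lambda)$, and we consider two cases. If both gaps of $x$ are shorter than $\lambda$, then the convex function $P(\cdot,\lambda)$ is constant around $x$. Thus it is minimized at $x$, and again $p_i'\geq p_i$. Otherwise exactly one gap of $x$ is shorter than $\lambda$. Then $q_i=d_i/\lambda$ and $q_i'\leq(d_i+\delta)/\lambda$, which gives~\eqref{eq:drop}.

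For the ratio, let $t=g/\lambda<1$. A shortest gap is drawn with probability $2(1-t)$, and then the dropped agent pays $g$. Otherwise she pays less than $\lambda=g/t$. The ratio is at most
\[
2(1-t)+\frac{2t-1}{t}=4-2t-\frac1t\leq4-2\sqrt2 .\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

As in earlier lower bounds for randomized mechanisms~\citep{PT13,LWZ09,EGTPS11}, we compare a profile with one in which an agent moves away from her neighbor. We do this in many small steps, and we average over many pairs of agents. The averaging lets us handle mechanisms that are neither anonymous nor invariant under translations.

\begin{lemma}\label{lem:average}
Suppose that for infinitely many $n$ there is a strategyproof mechanism on the line with $k=n-1$ and ratio $\rho$. Let $\eta=1/N$ for an integer $N\geq10$. Then there exist numbers $f(g)$ and $s(g)$, for the multiples $g$ of $\eta$ in $[1/2,1]$, such that $f(1)=0$ and
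\begin{align}
g\,s(g)&\leq f(g),\label{eq:lb1}\\
f(g)+1-s(g)&\leq\rho g,\label{eq:lb2}\\
f(g-\eta)&\leq f(g)+2\eta\,(1-s(g))\qquad\text{if }g-\eta\geq1/2.\label{eq:lb3}
\end{align}
If the mechanisms are drop-one, then \eqref{eq:lb1} holds with equality.
\end{lemma}
\begin{proof}
Fix one of the mechanisms, and let $m=\lfloor n/2\rfloor\geq2$. We form $m$ pairs of agents. If $n$ is odd, the last agent is placed far away from all the others. For each $g$ we define a random profile. The left agent of pair $j$ is located at $3mj+\eta H_j$, where the $H_j$ are independent and uniform on $\{1,\ldots,m\}$. One uniformly random pair is \emph{special}, and its right agent is at distance $g$ from the left one. In each other pair this distance is $1$. Agents from different pairs are at distance at least $m$, and $\OPT=g$.

We assign each agent to a nearest facility. Let $f(g)$ be the expected total cost of the special pair. Let $s(g)$ be the probability that its two agents are assigned to the same facility. Inequality~\eqref{eq:lb1} follows from the triangle inequality. For a drop-one mechanism it is an equality. For $g=1$ the profile does not depend on which pair is special, so $f(1)\leq\rho/m$.

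Some two agents always share a facility. If they are not a pair, then the social cost is at least $m$, so this happens with probability at most $\rho/m$. If they are a pair other than the special one, then together they pay at least $1$. This gives \eqref{eq:lb2} up to an error of $\rho/m$.

For~\eqref{eq:lb3}, let $\ell<r$ be the locations of the special agents in the profile for $g$, and let $F$ be the outcome. We claim that
\[
d(\ell+\eta,F)+d(r-\eta,F)\leq d(\ell,F)+d(r,F)+2\eta ,
\]
and that the term $2\eta$ can be omitted if the two agents share a facility. The first statement is the triangle inequality. For the second, let $z$ be the shared facility. Since $|\cdot-z|$ is convex, we have $|\ell+\eta-z|+|r-\eta-z|\leq|\ell-z|+|r-z|$.

Now consider the profile for $g-\eta$. If the right special agent moves her report to the right by $\eta$, we get exactly the random profile for $g$. By strategyproofness, her truthful cost is at most the expectation of $d(r-\eta,F)$. If the left special agent moves her report to the left by $\eta$, we get a random profile within total variation distance $1/m$ of the one for $g$. In each such profile the expectation of $d(\ell+\eta,F)$ over the outcomes is at most $\rho+1$. Hence her truthful cost exceeds the overall expectation of $d(\ell+\eta,F)$ by at most $(\rho+1)/m$. Adding the two bounds gives \eqref{eq:lb3} up to this error.

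All the numbers $f(g)$ and $s(g)$ are bounded. We let $n$ tend to infinity along a subsequence on which they converge, and the errors vanish.
\end{proof}

\begin{theorem}\label{thm:lower}
Suppose that for infinitely many $n$ there is a strategyproof mechanism on the line with $k=n-1$ and ratio $\rho$. Then $\rho>1.16$. If the mechanisms are drop-one, then $\rho\geq4-2\sqrt2$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:average}. From \eqref{eq:lb1} and~\eqref{eq:lb2} we get
\begin{equation}\label{eq:final}
1\leq\rho g+\frac{1-g}{g}\,f(g),
\end{equation}
so it remains to bound $f$ from above.

From \eqref{eq:lb2} and~\eqref{eq:lb3} we obtain $f(g-\eta)\leq(1-2\eta)f(g)+2\eta\rho g$. The right-hand side is increasing in $f(g)$. Hence $f$ is bounded by the Euler approximation, with step $\eta$, of the solution of $-\varphi'=2(\rho g-\varphi)$ with $\varphi(1)=0$. This solution is
\[
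\varphi(g)=\rho\Bigl(g+\frac12-\frac32e^{-2(1-g)}\Bigr).
\]
We take $g=0.7$ in~\eqref{eq:final}, and we let $N$ tend to infinity along the multiples of $10$. We get
\[
1\leq\rho\Bigl(0.7+\frac37\bigl(1.2-1.5e^{-0.6}\bigr)\Bigr)<0.8615\,\rho ,
\]
and so $\rho>1.16$.

For drop-one mechanisms we have $s(g)=f(g)/g$, and \eqref{eq:lb3} becomes $f(g-\eta)\leq(1-2\eta/g)f(g)+2\eta$. The right-hand side is again increasing in $f(g)$. The corresponding equation is $-\varphi'=2(1-\varphi/g)$ with $\varphi(1)=0$, and its solution is $\varphi(g)=2g(1-g)$. We let $N$ tend to infinity and $g$ tend to $1/\sqrt2$. Then \eqref{eq:final} gives $\rho\geq4-2g-1/g=4-2\sqrt2$.
\end{proof}

\section{Discussion and Open Questions}

We have shown that on the line the price of strategyproofness is bounded by a function of $n-k$ alone. For $n=k+1$ we have shown that it is bounded by a constant in every metric space. For large $n$ on the line, this constant lies between $1.16$ and $1.172$, and for drop-one mechanisms it tends to $4-2\sqrt2$.

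We conclude with two open questions. \textsc{TwoSided} looks only at the set of reported locations, and ignores how many agents report each of them. It therefore serves a large group and a nearby outlier equally well, and this is where the factor $n-k+1$ comes from.

\begin{question}
Is there a strategyproof mechanism on the line whose ratio is sublinear in $n-k$, or bounded by one constant for all $n$ and $k$?
\end{question}

The proof of Theorem~\ref{thm:lower} leaves a little room for mechanisms that move facilities away from the reports. It also does not separate general metric spaces from the line.

\begin{question}
What is the optimal ratio for $n=k+1$? In particular, can $4-2\sqrt2$ be achieved in every metric space?
\end{question}

\end{document}
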